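\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\mb}{\overline m}
\newcommand{\MS}{\overline{\rm MS}}

\begin{document}

\begin{center}
{\bf Sum-Rule Estimate of Four-Loop Contributions to\\
Inclusive Semileptonic $b\to u$ Decays}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A sum rule for the perturbative coefficients of the inclusive semileptonic
$b\to u$ rate is derived from the standard renormalon structure of the pole mass.
It is independent of the renormalization scale and scheme, and it converges
geometrically. Truncating it gives the estimate $-4300\pm160$ for the uncalculated
coefficient of $(\alpha_s/\pi)^4$ in the on-shell scheme, or $1220\pm165$ in the
$\MS$ scheme. The four-loop logarithms follow from the renormalization group.
The resulting leading-power rate has an estimated uncertainty of $2\%$,
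corresponding to $1\%$ in $|V_{ub}|$.
\end{abstract}

\noindent
We derive here a scale- and scheme-invariant sum rule for the QCD corrections to
$\Gamma(b\to X_u\ell^-\bar\nu_\ell)$, and use it to estimate the four-loop
contribution, one order beyond existing calculations.

When only two loops were known~\cite{ritbergen}, Steele, Ahmady, Chishtie and Elias
used Pad\'e methods to estimate the three-loop $\MS$ constant, $c_0=198.4$, and
obtained the rate with a $14\%$ uncertainty~\cite{pade}. The three-loop term has
since been calculated~\cite{three,fu,ccgm}. The most recent analysis finds a
remaining scale uncertainty of $^{+6}_{-8}\%$ with the $\MS$ mass and $2\%$ with
the kinetic mass~\cite{ccgm}. For four massless flavours, and in terms of the pole
mass $M$ and $x_M=\alpha_s^{(5)}(M)/\pi$, the rate is~\cite{ritbergen,fu}
\begin{gather}
\Gamma=KM^5\left[1+f_1x_M+f_2x_M^2+f_3x_M^3+f_4x_M^4+\ldots\right],\qquad
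K=G_F^2|V_{ub}|^2/192\pi^3,\label{os}\\
f_1=-2.41307,\qquad f_2=-21.2955,\qquad f_3=-267.8\pm2.7 .
\end{gather}
The relation of $M$ to $\mb=m_b(m_b)$ is known one order further~\cite{mass}. With
$x=\alpha_s^{(5)}(\mb)/\pi$,
\begin{equation}
M/\mb=1+\tfrac43x+9.27793\,x^2+94.4175\,x^3+(1235.7\pm1.6)\,x^4 .\label{pole}
\end{equation}
It follows that $x_M=x-5.1111x^3-38.602x^4$, and substitution in (\ref{os}) gives
\begin{gather}
\Gamma=K\mb^5\left[1+4.25360\,x+26.7848\,x^2+c_0x^3+d_0x^4+\ldots\right],\label{ms}\\
c_0=458.7+f_3=190.9\pm2.7,\qquad d_0=7301+\tfrac{20}{3}f_3+f_4 .\label{conv}
\end{gather}

The known terms in (\ref{ms}) are $1+0.304+0.137+0.070$, so the next one matters
at the percent level. Only its large-$\beta_0$ part has been
calculated~\cite{bbb}, and this does not fix it well. In the on-shell scheme that
approximation overestimates $|f_3|$ by $35\%$ and gives $f_4\approx-5600$, or
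$d_0\approx-80$. In the $\MS$ scheme it gives $d_0\approx1025$.

At a general scale we write $\Gamma=Km_b^5(\mu)S$, where
$S=\sum_nS_n(\ell)\,x^n(\mu)$ and $\ell=\log[\mu^2/m_b^2(\mu)]$. We use
$dx/d\log\mu^2=-\sum_i\beta_ix^{i+2}$ and
$d\log m_b/d\log\mu^2=-\gamma=-\sum_i\gamma_ix^{i+1}$. The renormalization-group
(RG) equation $d\Gamma/d\mu=0$ then reads
\begin{equation}
S_n'=\sum_{j=0}^{n-1}\left[(5\gamma_{n-1-j}+j\beta_{n-1-j})S_j
-2\gamma_{n-1-j}S_j'\right].
\end{equation}
For five flavours $\beta_{0,1,2}=23/12,\ 29/12,\ 2.82668$ and
$\gamma_{0,\ldots,3}=1,\ 3.51389,\ 7.41986,\ 11.0343$~\cite{rg}. The recursion
reproduces the lower-order logarithms of Ref.~\cite{pade} and yields
\begin{equation}
S_4=d_0+(10.75\,c_0-8.29)\,\ell+1376.68\,\ell^2+667.838\,\ell^3+136.832\,\ell^4 .
\label{logs}
\end{equation}

To obtain $d_0$ we use the large-order behaviour of (\ref{os}). Lee combined this
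behaviour with the two-loop result to estimate the three-loop term~\cite{lee}, and
it has also been used to resum the rate~\cite{resum}. Our tools are the
scheme-invariant Borel transform and its associated coupling~\cite{byz}, and the
expansion in logarithmic derivatives of the coupling~\cite{cvetic}. Related sum
rules have been used to extract the normalization of the pole-mass
renormalon~\cite{norm}. Here that normalization is an input, and the sum rule is
put in an invariant form and solved for the first unknown coefficient.

Define the ``decay mass'' $m_\Gamma=(\Gamma/K)^{1/5}$. Like any short-distance
mass $m$, it is related to the pole mass by a series
\begin{equation}
M-m=R\sum_{n\ge1}q_n\,a^n(R),\qquad a=\alpha_s^{(n_l)}/\pi ,\label{q}
\end{equation}
where $n_l$ is the number of massless flavours. We take $R=m$ unless the
definition of $m$ contains its own subtraction scale. From here on the $\beta_i$
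refer to $n_l\le4$ flavours. Let $\kappa=\beta_1/\beta_0$ and
$\nu=\kappa/2\beta_0$, so that $0<\nu<1/2$. With $D=-\mu\,d/d\mu$, introduce the
coupling $\hat a=a+O(a^3)$ of Ref.~\cite{byz}:
\begin{gather}
D\hat a=\frac{2\beta_0\hat a^2}{1-\kappa\hat a},\qquad
a=\hat a+v_2\hat a^3+v_3\hat a^4+\ldots,\label{ahat}\\
v_2=\beta_2/\beta_0-\kappa^2,\qquad v_3=(\beta_3/\beta_0-\kappa^3)/2 .\nonumber
\end{gather}
In this coupling the coefficients of (\ref{q}) are $\hat q_1=q_1$, $\hat q_2=q_2$,
$\hat q_3=q_3+v_2q_1$ and $\hat q_4=q_4+2v_2q_2+v_3q_1$.

We assume the accepted description of the leading renormalon. The pole mass has a
Borel singularity at $u=1/2$ whose ambiguity is a mass-independent multiple of
$\Lambda_{\rm QCD}$~\cite{beneke}. This singularity cancels in
$\Gamma$~\cite{cancel}, and the other singularities lie at $|u|\ge1$. With
$y=2\beta_0\hat a$ one has exactly $\Lambda_{\rm QCD}\propto\mu\,e^{-1/y}y^{-\nu}$,
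so the asymptotic formula of Ref.~\cite{beneke} has no $1/n$ corrections. Stated
precisely, our assumption is
\begin{equation}
\frac{\hat q_{n+1}}{(2\beta_0)^n}
=\pi N\,\frac{\Gamma(n+1+\nu)}{\Gamma(1+\nu)}+\epsilon_n,\qquad
|\epsilon_n|\le C\,n!\,\rho^{-n},\label{hyp}
\end{equation}
for some $1<\rho<2$, with the same $N$ for $m=\mb$ and $m=m_\Gamma$.

Since $D^k\hat a=k!\,(2\beta_0)^k\hat a^{k+1}+\ldots$, there is a unique formal
series $T(z)=\sum_kT_kz^k$ such that $M-m=R\,T(D)\hat a(R)$. Matching powers of
$\hat a$ gives
\begin{equation}
T_0=q_1,\quad T_1=\frac{q_2}{2\beta_0},\quad
T_2=\frac{\hat q_3-\kappa q_2}{8\beta_0^2},\quad
T_3=\frac{\hat q_4-\frac52\kappa\hat q_3+\frac32\kappa^2q_2}{48\beta_0^3}.
\label{T}
\end{equation}
We claim that (\ref{hyp}) implies
\begin{equation}
T(z)=\frac{T_\infty}{1-z}+\left(\text{a function analytic for }|z|<\rho\right),
\qquad T_\infty=\pi(1+\nu)N .\label{claim}
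\end{equation}

To prove this, note that $Dy=y^2/(1-\nu y)$, and hence
$[1+\nu D/(n+1)]\,y^{n+1}=Dy^n/n$ for $n\ge1$. The operator in brackets is
invertible on formal series, because $D$ raises the order in $y$. Iteration gives
\begin{equation}
y^{n+1}=P_n(D)\,y,\qquad
P_n(z)=\frac{z^n}{n!}\prod_{j=2}^{n+1}\left(1+\frac{\nu z}{j}\right)^{-1}.
\end{equation}
Next let $W=\sum_{n\ge0}w_ny^{n+1}$, with $w_0=1$ and
$w_n=\Gamma(n+1+\nu)/\Gamma(2+\nu)$ for $n\ge1$. The relations $w_1=w_0$ and
$w_n=(n+\nu)w_{n-1}$ for $n\ge2$ are equivalent to $(1-\nu y)(W-y)=y^2W'$, that
is, to $W=(1-D)^{-1}y$. After a redefinition of $\epsilon_0$, eq.~(\ref{hyp})
states that $2\beta_0(M-m)/R=T_\infty W+\sum_n\epsilon_ny^{n+1}$. Therefore
\begin{equation}
T(z)=\frac{T_\infty}{1-z}+\sum_{n\ge0}\epsilon_nP_n(z).
\end{equation}
For $|z|\le r<\rho$ we have $|1+\nu z/j|\ge1-\nu r/j>0$, so that
$|\epsilon_nP_n(z)|=O\left(n^{\nu r}(r/\rho)^n\right)$. The sum thus converges
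uniformly to an analytic function. Its Taylor coefficients are the formal ones
because $P_n=O(z^n)$. This proves (\ref{claim}).

Now remove the pole, and absorb the two-loop term into an exponential in the spirit
of scale setting~\cite{blm}:
\begin{equation}
H(z)=e^{-\phi z}(1-z)\frac{T(z)}{T_0}=1+h_2z^2+h_3z^3+\ldots,\qquad
\phi=\frac{T_1}{T_0}-1 .
\end{equation}
The coefficient $h_k$ is fixed by a $(k+1)$-loop calculation. In particular,
\begin{equation}
h_2=\frac{T_2-T_1}{T_0}-\frac{\phi^2}{2},\qquad
h_3=\frac{T_3-T_2}{T_0}-\phi h_2-\frac{\phi^3}{6}.\label{h}
\end{equation}
By (\ref{claim}), $H$ is analytic for $|z|<\rho$. Setting $z=1$ gives the sum rule
\begin{equation}
h_2+h_3+\tau=\Delta,\qquad
\Delta\equiv e^{-\phi}\,\frac{T_\infty}{T_0}-1,\qquad
\tau\equiv\sum_{k\ge4}h_k .\label{sumrule}
\end{equation}

Every term of (\ref{sumrule}) is an RG invariant. Indeed
$\hat a(R)=e^{\lambda D}\hat a(\mu)$ with $\lambda=\log(\mu/R)$. Expanding at the
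scale $\mu$ therefore multiplies $T(z)$ by $e^{\lambda z}$ and shifts $\phi$ by
$\lambda$, leaving $H$ unchanged. A change of the scheme for $a$ leaves the
differential equation in (\ref{ahat}) intact, so it changes $\hat a$ only by a
rescaling of $\mu$, and again leaves $H$ unchanged.

If the sum rule is cut off after $h_n$ and solved for that coefficient, the error
in $h_n$ is $O(r^{-n})$ for every $1<r<\rho$. For $N\ne0$ the same bound holds for
the relative error in $\hat q_{n+1}$. By comparison, the asymptotic error of a
Pad\'e prediction with fixed denominator degree falls as a power of
$n$~\cite{samuel}.

We now apply (\ref{sumrule}) with $n_l=4$, for which $\beta_0=25/12$,
$\kappa=1.54$, $v_2=0.67604$ and $v_3=5.7069$. The matching condition at $\mb$ is
$x=a-\frac{11}{72}a^3-0.6335a^4$~\cite{match}. For $m=\mb$, eqs.~(\ref{pole}) and
(\ref{T}) give $T_{0,\ldots,3}=1.333,\ 2.227,\ 2.328,\ 2.117$. We take the last
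entry as the limit and the last step as its uncertainty:
\begin{equation}
T_\infty=2.117\pm0.21 .\label{Tinf}
\end{equation}
This corresponds to $N=0.49\pm0.05$, in agreement with dedicated
determinations~\cite{norm,bmns}. For $m=m_\Gamma$, eqs.~(\ref{pole}) and
(\ref{ms}) give
\begin{align}
\log(M/\mb)&=1.33333\,x+8.38904\,x^2+82.837\,x^3+1082.4\,x^4,\nonumber\\
5\log(m_\Gamma/\mb)&=4.25360\,x+17.7382\,x^2+102.65\,x^3+(d_0-768.1)\,x^4,\\
x&=a+3.3919\,a^3+19.607\,a^4,\qquad a=a(m_\Gamma).\nonumber
\end{align}
Expanding $M/m_\Gamma$ in $a$, we find
\begin{gather}
q_1=0.482614,\quad q_2=4.95785,\quad q_3=66.300,\quad q_4=1321.5-d_0/5,\nonumber\\
T_1=1.18989,\quad T_2=1.6989,\quad T_3=(5460-d_0)/2170.1,\\
\phi=1.4655,\quad h_2=-0.019,\quad \Delta=0.013 .\nonumber
\end{gather}
The sum rule requires $h_3=0.032-\tau$. Solving (\ref{h}) for $d_0$, and keeping
the linear dependence on the inputs, gives
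\begin{equation}
d_0=1220+1047\,\tau-501\,(T_\infty-2.117)+26\,(c_0-190.9).\label{master}
\end{equation}
Given (\ref{hyp}), this relation is exact up to the numerical precision of its
coefficients. A more precise three-loop coefficient, such as that of the complete
calculation~\cite{ccgm}, can be inserted directly.

The tail $\tau$ begins at five loops. Neglecting it is the step that makes our
result an estimate. The logarithms in (\ref{logs}) cannot test this step, since
they do not depend on $d_0$. We test it instead on known constant terms, collected
in Table~\ref{tests}. For each finite $n_l$, $T_\infty$ is taken from the
four-loop $\MS$ mass relation as in (\ref{Tinf}).

\begin{table}[ht]
\centering\small
\begin{tabular}{cc|ccccc|rrrr}
$m$&$n_l$&$T_0$&$T_1$&$T_2$&$T_3$&$T_\infty$&$\Delta$&$h_2$&$h_3$&$\tau$\\ \hline
$m_\Gamma$&0&0.483&1.214&1.862&&2.644&$0.204$&$0.196$&&\\
$m_\Gamma$&3&0.483&1.197&1.756&&2.305&$0.086$&$0.061$&&\\
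$m_\Gamma$&4&0.483&1.190&1.699&&2.117&$0.013$&$-0.019$&&\\ \hline
$m_{\rm PS}$&0&1.333&1.960&2.517&2.621&2.644&$0.240$&$0.308$&$-0.084$&$0.015$\\
$m_{\rm PS}$&3&1.333&1.852&2.346&2.398&2.305&$0.172$&$0.295$&$-0.085$&$-0.038$\\
$m_{\rm PS}$&4&1.333&1.804&2.250&2.277&2.117&$0.115$&$0.272$&$-0.083$&$-0.074$\\
$m_\sigma$&0&2&2.864&2.798&2.739&2.644&$-0.142$&$-0.126$&$0.011$&$-0.027$\\
$m_\sigma$&3&2&3.019&2.566&2.454&2.305&$-0.307$&$-0.356$&$0.103$&$-0.055$\\
$m_\sigma$&4&2&3.087&2.436&2.276&2.117&$-0.385$&$-0.473$&$0.150$&$-0.062$\\ \hline
$m_\Gamma$&large $\beta_0$&0.483&1.288&2.076&2.579&3.068&$0.198$&$0.239$&$-0.132$&$0.091$\\
$\mb$&large $\beta_0$&1.333&3.124&2.937&3.052&3.068&$-0.399$&$-1.042$&$1.082$&$-0.439$
\end{tabular}
\caption{The sum rule (\ref{sumrule}) evaluated on published series.}
\label{tests}
\end{table}

The first block is the decay rate itself, with
$f_2=-21.2955+2.1469(n_l-4)$ and
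$f_3=-267.8+79.04(n_l-4)-2.3065(n_l^2-16)$~\cite{ritbergen,fu}. Cut off one order
earlier, the sum rule predicts $h_2=\Delta$ without using $f_3$. This holds to
about $0.03$ or better for all three values of $n_l$. For $n_l=4$ it gives
$c_0=188.2$, compared with the calculated $190.9\pm2.7$, although the uncertainty
in (\ref{Tinf}) would allow a deviation of $\pm8$. Plain renormalon dominance,
$T_2=T_\infty$, would give $c_0=118$.

The second block contains two masses for which $q_4$ is known. The
potential-subtracted mass is defined by $M-m_{\rm PS}=\frac43\int_0^Ra_V(Q)\,dQ$,
where $\pi a_V$ is the coupling of the static potential with its ultrasoft
logarithm set to zero~\cite{ps}. The $\sigma$-mass~\cite{sigma}, taken here without
heavy-quark loops, satisfies $M/m_\sigma=(1+2\gamma)/[1-D\log(M/\mb)]$ at the
scale $\mb$. In all six cases $|\tau|<0.08$, and setting $\tau=0$ reproduces $q_4$
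to about $4\%$ or better.

The third block uses the large-$\beta_0$ coefficients of Ref.~\cite{bbb}, for
which $T_\infty=\frac43e^{5/6}$ exactly. For the decay rate they give
$(T_\infty-T_k)/T_0=2.06,\ 1.01,\ 0.45,\ 0.19,\ 0.076,\ 0.031,\ 0.012$ for
$k=2,\ldots,8$, which displays the geometric convergence implied by (\ref{claim}).
The last row shows that the tail need not be small in general. In that case the
failure is signalled by $|h_2|\approx1$, whereas the physical decay rate has
$|h_2|\approx0.02$.

We therefore adopt $\tau=0\pm0.1$, which covers every other entry in the table.
The uncertainties in $\tau$, $T_\infty$ and $c_0$ contribute $105$, $105$ and $70$
to (\ref{master}). Adding them in quadrature, and using (\ref{conv}), we obtain
\begin{equation}
d_0=1220\pm165,\qquad f_4=-4300\pm160 .\label{result}
\end{equation}
These uncertainties are calibrated estimates and not rigorous bounds.

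For the rate we use $\mb=4.183\pm0.007\,{\rm GeV}$ and
$\alpha_s(M_Z)=0.1180\pm0.0009$~\cite{pdg}. Four-loop running gives
$x(\mb)=0.0715\pm0.0011$, and
\begin{equation}
\Gamma=K\mb^5\left[1+0.304+0.137+0.070+0.032\right]
=K\mb^5\exp\left[0.304+0.091+0.038+0.012\right]
\end{equation}
up to five-loop terms. The second form converges faster because it sums the
products of lower-order terms generated by the fifth power of the mass.
Table~\ref{scale} shows the scale dependence of both forms. At four loops both are
stationary near $\mu=3\,{\rm GeV}$, where they differ by $0.3\%$. Between
$\mu\approx\mb/2$ and $\mu\approx2\mb$, the spread of the exponentiated form falls
from $4.1\%$ at three loops to $1.2\%$ at four loops.

\begin{table}[ht]
\centering\small
\begin{tabular}{cccr|cc|cc}
&&&&\multicolumn{2}{c|}{$S$ truncated}&\multicolumn{2}{c}{$\log S$ truncated}\\
$x(\mu)$&$\mu$&$m_b(\mu)$&$\ell$&3 loops&4 loops&3 loops&4 loops\\ \hline
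0.0900&2.136&4.830&$-1.632$&2045&1979&2021&1998\\
0.0800&2.948&4.484&$-0.839$&1986&1996&1993&2003\\
0.0715&4.183&4.183&$0$&1935&1976&1973&1997\\
0.0600&7.934&3.762&$1.492$&1794&1894&1939&1978
\end{tabular}
\caption{$\Gamma/K$ in ${\rm GeV}^5$ for five active flavours and massless charm.
Masses and scales are in GeV.}
\label{scale}
\end{table}

We start from the minimal-sensitivity value $2003\,{\rm GeV}^5$. For
$m_c/m_b=0.3$, the charm mass changes the two-loop coefficient in (\ref{ms}) by
$-1.27$ through the on-shell rate and by $+2.13$ through the mass
relation~\cite{charm}. This adds $11\,{\rm GeV}^5$, to which we assign a $100\%$
uncertainty. The uncertainties in $c_0$ and $d_0$ contribute $14\,{\rm GeV}^5$.
For higher orders we take the full four-loop spread of the exponentiated form,
$25\,{\rm GeV}^5$. The inputs $\mb$ and $\alpha_s(M_Z)$ contribute $16$ and
$20\,{\rm GeV}^5$. The result is
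\begin{equation}
\frac{\Gamma(b\to X_u\ell^-\bar\nu_\ell)}{K}
=\left(2014\pm31_{\rm pert}\pm26_{\rm input}\right){\rm GeV}^5 .
\end{equation}
Its perturbative uncertainty of $1.5\%$ may be compared with the three-loop scale
uncertainties of Ref.~\cite{ccgm} quoted above. Electroweak and power corrections,
including weak annihilation, are not included and carry their own uncertainties.
The leading-power QCD rate itself contributes an estimated $1\%$ to the
uncertainty in $|V_{ub}|$.

\end{document}
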